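# Sharp separation of phases in the two-phase parabolic Signorini problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Shi proved that the two free boundaries of the two-phase parabolic Signorini problem cannot touch in a $C^2$ domain. We prove separation, with an explicit exponential lower bound for the gap, for Dini coefficients in Lipschitz domains satisfying an exterior Dini condition. These include all convex domains and all $C^{1,\mathrm{Dini}}$ domains. Both the hypothesis and the bound are sharp. For every non-Dini modulus $\omega$, the free boundaries touch in some $C^{1,\omega}$ domain. In $C^2$ domains with weak control, the gap at nondegenerate points is comparable to $\exp(-\pi|\nabla U|/(\lambda_++\lambda_-))$, where $U$ is the uncontrolled temperature.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, let $u_0$ be Lipschitz, and let $\lambda_\pm>0$. The problem is
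$$
\partial_tu=\Delta u\ \text{ in }\Omega\times(0,T],\qquad -\partial_\nu u\in\beta(u)\ \text{ on }S=\partial\Omega\times(0,T],\qquad u(\cdot,0)=u_0. \tag{P}
$$
Here $\beta(s)=\{\lambda_+\}$ for $s>0$, $\beta(s)=\{-\lambda_-\}$ for $s<0$, and $\beta(0)=[-\lambda_-,\lambda_+]$. The free boundaries $\Gamma^\pm$ are the boundaries of $\{\pm u>0\}\cap S$ relative to $S$.

### Previous results

Allen and Shi [AS] proved that $\Gamma^+\cap\Gamma^-=\emptyset$ when $\partial\Omega$ is $C^2$. Their proof also covers time-independent Lipschitz coefficients. By compactness they obtained a uniform but non-explicit distance between the phases.

Allen, Lindgren and Petrosyan [ALP] had proved the stationary statement on a flat boundary, including fractional versions, again with a non-explicit distance. Related stationary separation theorems are due to Caffarelli, Cagnetti and Figalli [CCF], and to Colombo and Figalli [CF, Appendix B]. To my knowledge, [AS] remains the best result for (P), and the results below are new for stationary local solutions too, where they apply.

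### New results

Write $Q_r=B_r\times(-r^2,0]$, $Q_r(z)=z+Q_r$, and
$$d_p((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}.$$
A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is *Dini* if $\int_0^1\omega(s)\,ds/s<\infty$.

The main theorem is local. Fix $L\ge1$ and a Dini modulus $\omega$, and assume the following.

**(H1)** $\Omega=\{x_n>\phi(x')\}$, where $\phi:\mathbb R^{n-1}\to\mathbb R$ is $L$-Lipschitz, $\phi(0)=0$, and for a.e. $x'$ and all $y'$,
$$
\phi(y')\ge\phi(x')+\nabla\phi(x')\cdot(y'-x')-|y'-x'|\,\omega(|y'-x'|). \tag{E}
$$

**(H2)** $A(x,t)$ is symmetric, $L^{-1}I\le A\le LI$, and $\|A(z)-A(\tilde z)\|\le\omega(d_p(z,\tilde z))$. The coefficients $b,b_0$ are measurable and bounded by $L$.

**(H3)** $u$ is bounded and continuous on $(\overline\Omega\times\mathbb R)\cap Q_1$, with $\nabla u\in L^2$. It is a weak solution there of
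$$
\partial_tu=\operatorname{div}(A\nabla u)+b\cdot\nabla u+b_0u,\qquad -A\nabla u\cdot\nu=g\ \text{ on }S:=(\partial\Omega\times\mathbb R)\cap Q_1 .
$$
The flux $g\in L^2(S)$ satisfies $g\ge\lambda_+$ a.e. on $\{u>0\}$ and $g\le-\lambda_-$ a.e. on $\{u<0\}$.

No continuity, monotonicity or pointwise upper bound is required of the boundary law.

**Theorem 1 (quantitative separation).** *Assume (H1)–(H3), and let $M_\pm=\sup u^\pm$. If $z_\pm\in S\cap Q_{1/2}$ and $u(z_+)>0>u(z_-)$, then*
$$
d_p(z_+,z_-)\ \ge\ c\,\exp\left(-C\sqrt{\frac{M_+M_-}{\lambda_+\lambda_-}}\right).
$$
*The constants $c,C>0$ depend only on $n$, $L$ and $\int_0^1\omega(s)\,ds/s$.*

Condition (E) is needed only locally. Suppose it holds for $|x'|,|y'|<1$. Then $\max\{\phi,4L(|x'|-\frac12)\}$ equals $\phi$ for $|x'|<2/5$ and satisfies (E) everywhere, with modulus $\omega(s)+24Ls$.

Call a bounded Lipschitz domain *exterior Dini* if it is covered by boundary charts satisfying (E) with a Dini modulus. Examples are convex domains, $C^{1,\mathrm{Dini}}$ domains, and Lipschitz domains with a uniform exterior ball condition.

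**Corollary 2.** *If $\Omega$ is exterior Dini and $u$ solves (P), then $\Gamma^+\cap\Gamma^-=\emptyset$. More precisely, let $z_\pm\in S$ satisfy $u(z_+)>0>u(z_-)$, and let $t$ be the later of their two times. Then*
$$
d_p(z_+,z_-)\ge c\sqrt t\,\exp\left(-C\,\frac{\operatorname{Lip}u_0+\lambda_++\lambda_-}{\sqrt{\lambda_+\lambda_-}}\right),
$$
*with $c,C>0$ depending only on $\Omega$ and $T$.*

**Theorem 3 (the Dini condition is necessary).** *Let $\omega$ be any non-Dini modulus and let $n\ge2$. There is a bounded $C^{1,\omega}$ domain with $0\in\partial\Omega$ and the following property. For $u_0=x_1$ and any $\lambda_+=\lambda_->0$, the solution of (P) has $(0,t)\in\Gamma^+\cap\Gamma^-$ for every $t\in(0,T]$.*

Thus **separation holds in all $C^{1,\omega}$ domains if and only if $\omega$ is Dini.** Flattening this example shows that the Dini condition on $A$ is also sharp in Theorem 1, even in a half-space.

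Now put $\Lambda=\lambda_++\lambda_-$. Let $U$ solve the heat equation with $\partial_\nu U=0$ and $U(\cdot,0)=u_0$. For $z\in S$, define the local gap
$$
d(z)=\inf\{r>0:\ u\text{ takes both signs on }S\cap Q_r(z)\}.
$$

**Theorem 4 (exact size of the gap).** *Let $\partial\Omega$ be $C^2$ and let $\tau>0$. There are $\Lambda_0,C>0$, depending only on $\Omega,u_0,T,\tau$, with the following property. Let $u$ solve (P) with $\Lambda\le\Lambda_0$ and $\lambda_\pm\ge\tau\Lambda$. If $z=(x,t)\in S$ satisfies $t\ge\tau$, $u(z)=0$ and $|\nabla U(z)|\ge\tau$, then*
$$
C^{-1}e^{-\pi|\nabla U(z)|/\Lambda}\le d(z)\le C\,e^{-\pi|\nabla U(z)|/\Lambda}.
$$

For small $\Lambda$, such points exist near every boundary zero of $U$ at which $\nabla U\ne0$, by (1) below. An example is a ball with $u_0$ a first nonconstant Neumann eigenfunction. So the exponential dependence in Theorem 1 and Corollary 2 cannot be improved.

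### Method and standard facts

We use a product of Gaussian averages of $u^+$ and $u^-$, in the tradition of the monotonicity formulas of Alt–Caffarelli–Friedman [ACF], Caffarelli [C1] and Caffarelli–Kenig [CK]. Elliptic almost-monotonicity formulas in convex domains appear in [BJR], under an extra Dini condition, and in [X]. The new point is that the boundary flux forces our product to *lose a definite amount at every scale*. The proof uses neither a Lipschitz estimate for $u$ nor any regularity theory for the Signorini problem.

Problem (P) is the gradient flow of a convex functional. It has a unique solution with $\nabla u,\partial_tu\in L^2$, and $g=-\partial_\nu u$ is a bounded function with $g\in\beta(u)$ a.e. [DL]. By De Giorgi–Nash theory [LSU, Li], $u$ is continuous, and $u-U$ has parabolic $C^\alpha$ norm at most $C\Lambda$ for some $\alpha\in(0,1)$. The Gaussian upper bound for the Neumann heat kernel [D] gives
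$$
|u-U|\le C\Lambda\sqrt t,\qquad |U-u_0|\le C(\operatorname{Lip}u_0)\sqrt t. \tag{1}
$$

## 2. Two spectral inequalities

Let $\gamma(y)=(2\pi)^{-n/2}e^{-|y|^2/2}$. We also write $\gamma$ for the corresponding measure, and put $\langle y\rangle=1+|y|$.

For $0<\theta<1$, let $\mu(\theta)$ be the first Dirichlet eigenvalue of $-\partial_y^2+y\partial_y$ on a half-line of Gaussian measure $\theta$. The function $\mu$ is continuous and strictly decreasing, and $\mu(1/2)=1$. We use two known facts.

**(G1)** $\mu(\theta)+\mu(1-\theta)\ge2$. This is due to Beckner, Kenig and Pipher; see [CS, §12.2].

**(G2)** Let $K\subset\mathbb R^n$ be open and convex. If $0\le f\in H^1(K,\gamma)$ and $\gamma(\{f>0\})\le\theta\gamma(K)$, then
$$\int_K|\nabla f|^2\gamma\ge\mu(\theta)\int_Kf^2\gamma.$$

For $K=\mathbb R^n$, (G2) is Ehrhard's Faber–Krahn inequality [E]. For general $K$, one composes with Caffarelli's 1-Lipschitz map transporting $\gamma$ to $\gamma|_K/\gamma(K)$ [C2], as Beck and Jerison do in [BJ]. To cover all $f\in H^1$, apply this to $(f_j-\delta)^+$ with smooth $f_j\to f$, and then let $\delta\to0$.

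Let $0<\epsilon\le1$. An *$\epsilon$-domain* is a set $D=\{y_n>\phi(y')\}$ as in (H1), with $\omega(s)$ replaced by $\epsilon(1+s)$ in (E). Set
$$
\delta(D)=\int_{\partial D}(y\cdot\nu)^+e^{-2|y|}\,d\sigma,\qquad \varrho=\epsilon+\delta(D),\qquad m(y)=\max\{1-\epsilon\langle y\rangle,\tfrac12\}.
$$
Let $\mathcal X$ be the set of nonnegative $F\in H^1(D)$ with $|y|F\in L^2(D)$ and $\int_DF^2=1$. Define
$$
J(F)=\int_Dm\Big(|\nabla F|^2+\tfrac14|y|^2F^2\Big)-\frac n2,\qquad \mathcal T(F)=\int_{\partial D}F\gamma^{1/2}\,d\sigma .
$$

**Proposition 5.** *There are $\kappa,C\ge1$ and $c\in(0,1]$, depending only on $n$ and $L$, such that the following hold in every $\epsilon$-domain.*

*(a) For all $F\in\mathcal X$,*
$$J(F)+\kappa\mathcal T(F)\ge1-C\varrho.$$

*(b) For all $F_1,F_2\in\mathcal X$ with $F_1F_2=0$, and all $s\in[0,1]$,*
$$J(F_1)+J(F_2)+s\mathcal T(F_1)\ge2+cs-C\varrho.$$

**Proof.** *Step 1: reduction to exponentially decaying functions.* Each function $F_0$ in the statement enters through $J(F_0)+s\mathcal T(F_0)$ for some $s\ge0$. Since $J\ge-n/2$, we may assume that each such quantity is at most $n+3$.

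Replace $F_0$ by a minimizer $F$ of $J+s\mathcal T$ among the elements of $\mathcal X$ that vanish a.e. on $\{F_0=0\}$. A minimizer exists because the form domain embeds compactly in $L^2(D)$ and $\mathcal T$ is a bounded linear functional on it. The replacement preserves disjointness of supports and does not increase the left sides.

Let $\zeta\in H^1(D)$ be nonnegative and bounded by a multiple of $F$. Then $(F-t\zeta)/\|F-t\zeta\|_2$ is a competitor for small $t>0$. Differentiating at $t=0$ and using $\mathcal T(\zeta)\ge0$ gives
$$
\int_Dm\Big(\nabla F\cdot\nabla\zeta+\tfrac14|y|^2F\zeta\Big)\le(2n+3)\int_DF\zeta. \tag{2}
$$
Following Agmon's method, take $\zeta=Fe^{2h}$ with $h=\min\{|y|,j\}$. This yields
$$
\tfrac12\int_D|\nabla(Fe^h)|^2+\tfrac18\int_D|y|^2F^2e^{2h}\le C\int_DF^2e^{2h}.
$$
Outside a fixed ball, the right side is absorbed by the left. Letting $j\to\infty$ gives the first estimate in
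$$
\int_D\big(|\nabla F|^2+\langle y\rangle^2F^2\big)e^{2|y|}\le C,\qquad F(y)\le Ce^{-|y|}. \tag{3}
$$
For the second, take $\zeta=\chi^2(F-k)^+$ in (2), with $k\ge0$ and $\chi$ a cutoff. De Giorgi's iteration up to the Lipschitz boundary gives $\sup_{D\cap B_1(y)}F\le C\|F\|_{L^2(D\cap B_2(y))}$.

Put $f=F\gamma^{-1/2}$ and $\mathcal E(f)=\int_D|\nabla f|^2\gamma$. Integration by parts gives
$$
\mathcal E(f)=\int_D\big|\nabla F+\tfrac y2F\big|^2=\int_D\Big(|\nabla F|^2+\tfrac14|y|^2F^2\Big)-\frac n2+\frac12\int_{\partial D}F^2\,y\cdot\nu\,d\sigma .
$$
Hence, by (3),
$$
J(F)\ge\mathcal E(f)-C\varrho. \tag{4}
$$

*Step 2: a convex subdomain.* Define
$$
\psi(y')=2\epsilon\langle y'\rangle^2+\sup_{x'}\big[\phi(x')+\nabla\phi(x')\cdot(y'-x')-2\epsilon\langle x'\rangle^2\big],
$$
where the supremum is over the points at which (E) holds. The function $\psi$ is convex. Since $|x'-y'|(1+|x'-y'|)\le2\langle x'\rangle^2+2\langle y'\rangle^2$, we have
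$$
\phi\le\psi\le\phi+4\epsilon\langle y'\rangle^2. \tag{5}
$$
So $K=\{y_n>\psi(y')\}$ is a convex subset of $D$, and $\gamma(K)\ge c_0(n,L)>0$. By (3) and (5),
$$
\int_{D\setminus K}\big(f^2+\langle y\rangle^2\big)\gamma\le C\epsilon. \tag{6}
$$
Since $0\notin K$, there is a unit vector $e$ such that $\ell(y)=e\cdot y$ is positive in $K$.

*Step 3: proof of (a).* We use a truncated form of Picone's identity. Fix $k\ge1$ with $k^{-1/2}+k^{-1}\le c_0/2$, and put $w=(f-k\ell)^+$ on $K$. Then
$$
\gamma(\{w>0\})\le\gamma(\{0<\ell<k^{-1/2}\})+\gamma(\{f>k^{1/2}\})\le\tfrac12\gamma(K).
$$
By (G2), $\int_K(|\nabla w|^2-w^2)\gamma\ge0$.

On $D$, define
$$h=\max_{0\le\vartheta\le k}\,(2\vartheta f-\vartheta^2\ell^+).$$
The maximum is attained at $\vartheta=\min\{f/\ell,k\}$ where $\ell>0$, and at $\vartheta=k$ elsewhere. With this $\vartheta$, we have $0\le h\le2kf$ and $\nabla h=2\vartheta\nabla f-\vartheta^2\nabla\ell^+$ a.e.

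On $K$ we have $w=f-\vartheta\ell$ and $|\nabla w|\le|\nabla f-\vartheta e|$. Therefore
$$
e\cdot\nabla h-\ell h=|\nabla f|^2-f^2-|\nabla f-\vartheta e|^2+w^2\le|\nabla f|^2-f^2-\big(|\nabla w|^2-w^2\big).
$$
On $D\setminus K$,
$$
e\cdot\nabla h-\ell h\le2k|\nabla f|+2k|y|f\le|\nabla f|^2+f^2+k^2\langle y\rangle^2 .
$$
Now $(e\cdot\nabla h-\ell h)\gamma=\operatorname{div}(h\gamma e)$. Integrating over $D$ and using (6), we get
$$
-2k\,\mathcal T(F)\le\int_{\partial D}h\gamma\,e\cdot\nu\,d\sigma\le\mathcal E(f)-1+C\epsilon .
$$
Together with (4), this proves (a) with $\kappa=2k$.

*Step 4: proof of (b).* The inequality is affine in $s$, so it suffices to treat $s=0$ and $s=1$. By (G1), (G2) and (6),
$$
\mathcal E(f_1)+\mathcal E(f_2)\ge2\min_i\int_Kf_i^2\gamma\ge2-C\epsilon.
$$
With (4), this settles $s=0$.

For $s=1$, it suffices to find $c,\varrho_0>0$ such that the left side is at least $2+c$ whenever $\varrho\le\varrho_0$. The case $\varrho>\varrho_0$ then follows by enlarging $C$.

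Suppose no such constants exist. Then there are domains $D_j=\{y_n>\phi_j\}$ with $\varrho_j\to0$, and disjointly supported pairs satisfying (3), such that
$$J(F_{1,j})+J(F_{2,j})+\mathcal T(F_{1,j})\le2+1/j.$$
The case $s=0$ shows that $\mathcal T(F_{1,j})\to0$.

Along a subsequence, $\phi_j\to\phi_\infty$ locally uniformly, and $\phi_\infty$ is convex by (5). Its open epigraph $K_\infty$ omits the origin, so $\gamma(K_\infty)\le1/2$.

Extend $f_{i,j}$ to $\mathbb R^n$ by vertical reflection across the graph of $\phi_j$. The extensions are bounded in $H^1_{\rm loc}$. A subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to functions $f_i\ge0$ with $f_1f_2=0$. By (3), (4) and lower semicontinuity,
$$
\int_{K_\infty}f_i^2\gamma=1,\qquad\int_{K_\infty}\big(|\nabla f_1|^2+|\nabla f_2|^2\big)\gamma\le2 .
$$
On each bounded set, the traces of $f_{1,j}$ on the graphs of $\phi_j$ and $\phi_\infty$ differ in $L^2(dy')$ by $O(\sup|\phi_j-\phi_\infty|^{1/2})$. Since $\mathcal T(F_{1,j})\to0$, the trace of $f_1$ on $\partial K_\infty$ vanishes. Thus $f_1\mathbf 1_{K_\infty}\in H^1(\mathbb R^n,\gamma)$.

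Let $\theta=\gamma(K_\infty\cap\{f_1>0\})/\gamma(K_\infty)\in(0,1)$. Apply (G2) to $f_1\mathbf 1_{K_\infty}$ in $\mathbb R^n$, and to $f_2$ in $K_\infty$. This gives
$$
2\ge\mu(\theta/2)+\mu(1-\theta)>\mu(\theta)+\mu(1-\theta)\ge2,
$$
a contradiction. ∎

## 3. Proof of Theorem 1 and Corollary 2

Constants have the dependence stated in Theorem 1, and $r_0$ denotes a sufficiently small such constant. We may assume $\omega(r)\ge r$. Concavity and the Dini condition give
$$
\omega(rs)\le(1+s)\,\omega(r),\qquad\omega(r)\log(1/r)\le C\quad(0<r<1). \tag{7}
$$

Put $q=n+4$ and $R(r)=\sqrt{8q\log(1/r)}$. Fix a smooth cutoff $0\le\eta_0\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For a centre $z=(x_z,t_z)\in S\cap Q_{1/2}$ and $0<r\le r_0$, define at time $t=t_z-r^2/2$
$$
y=\frac{A(z)^{-1/2}(x-x_z)}r,\qquad G_z=\frac{\gamma(y)}{r^n\sqrt{\det A(z)}},\qquad\eta_z=\eta_0\Big(\frac{|y|}{R(r)}\Big).
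$$
Define $a_\pm=a_\pm(z,r)>0$ by
$$
a_\pm^2=\frac1{r^2}\int_\Omega(u^\pm\eta_z)^2G_z\,dx+M_\pm^2r^{2q}.
$$
Then $a_\pm\le CM_\pm/r$. The last term absorbs cutoff errors, much like the truncation of the frequency in [CSS].

**Lemma 6.** *For each centre $z$, the functions $a_\pm$ are locally absolutely continuous in $r$. There is a function $\varrho(r)\ge0$ with $\int_0^{r_0}\varrho\,dr/r\le C$ such that, for a.e. $r<r_0$,*
$$
r(\log a_\pm)'\ge-C\varrho\qquad\text{whenever }a_\pm\le c_1\lambda_\pm, \tag{8}
$$
$$
r\big(\log(a_+a_-)\big)'\ge c\min\Big\{1,\max\Big\{\frac{\lambda_+}{a_+},\frac{\lambda_-}{a_-}\Big\}\Big\}-C\varrho . \tag{9}
$$
*Here $c_1>0$ has the same dependence as $c$ and $C$.*

**Proof.** *Normalization.* Translate $z$ to the origin. Make $A(0)=I$ by a lower triangular linear change of the space variables with positive diagonal (Cholesky factorization). Such a map sends vertical lines to vertical lines, so (H1)–(H3) persist in a cylinder of fixed size. The quantities $L,\omega,\lambda_\pm$ change by bounded factors, and $a_\pm$ do not change.

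*The error function.* By (7), $D_r=\Omega/r$ is an $\epsilon$-domain with $\epsilon=C_1\omega(r)$, where $C_1$ is a large constant fixed below. Put $\varrho(r)=\epsilon+\delta(D_r)$.

The function
$$V(r)=\int_{D_r}e^{-2|y|}\,dy=\int_\Omega r^{-n}e^{-2|x|/r}\,dx$$
is bounded by a dimensional constant. It satisfies
$$
rV'(r)=-\int_{D_r}\operatorname{div}\big(ye^{-2|y|}\big)\,dy=-\int_{\partial D_r}(y\cdot\nu)\,e^{-2|y|}\,d\sigma .
$$
Evaluating (E) at the origin gives $y\cdot\nu\ge-\epsilon\langle y\rangle^2$ a.e. on $\partial D_r$. Hence $\delta(D_r)\le-rV'(r)+C\omega(r)$, and so $\int_0^{r_0}\varrho\,dr/r\le C$.

*The energy identity.* Fix a sign and write $w,a,M,\lambda$ for $u^\pm,a_\pm,M_\pm,\lambda_\pm$. Put $v=\eta w$. Test the equation with $\pm w\eta^2G$, which is justified by Steklov averaging. We have $\partial_tG=-\Delta G$ and, since $A$ is symmetric,
$$A\nabla w\cdot\nabla(w\eta^2G)=A\nabla v\cdot\nabla(vG)-w^2A\nabla\eta\cdot\nabla(\eta G).$$
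It follows that $\int_\Omega v^2G$ is locally absolutely continuous for $t<0$, and
$$
\begin{aligned}
-\frac12\frac d{dt}\int_\Omega v^2G={}&\int_\Omega\Big[A\nabla v\cdot\nabla(vG)+\tfrac12v^2\Delta G\Big]-\int_\Omega(b\cdot\nabla v+b_0v)\,vG\\
&+\int_{\partial\Omega}|g|\,\eta vG\,d\sigma+\mathcal R .
\end{aligned} \tag{10}
$$
Every term of $\mathcal R$ contains $w^2$ and a derivative of $\eta$, and none contains $\nabla w$. So
$$|\mathcal R|\le CM^2r^{-2}\gamma(\{|y|\ge R(r)\})\le CM^2r^{3q-2}.$$

Set
$$F(y)=r^{-1}v(ry,-r^2/2)\,\gamma(y)^{1/2},\qquad H(r)=\int_{D_r}F^2 .$$
Then $a^2=H+M^2r^{2q}$, and the left side of (10) equals $H+\frac r2H'$. If $H>0$, let $\hat F=F/\sqrt H\in\mathcal X$. If $H=0$, let $\hat F$ be any element of $\mathcal X$ with $J(\hat F)>q$.

The first integral on the right of (10) equals
$$
\int_{D_r}\Big[A\big(\nabla F+\tfrac y2F\big)\cdot\big(\nabla F-\tfrac y2F\big)+\tfrac12(|y|^2-n)F^2\Big].
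$$
By the symmetry of $A$, this is at least
$$
\int_{D_r}\big(1-\|A-I\|\big)\Big(|\nabla F|^2+\tfrac14|y|^2F^2\Big)-\frac n2H .
$$
Here $\|A-I\|\le\omega(r)\langle y\rangle$. The second integral in (10) is at most $Cr\int(|\nabla F|^2+\langle y\rangle^2F^2)$ in absolute value.

On the support of $F$, (7) gives $\omega(r)\langle y\rangle\le C(\log(1/r))^{-1/2}$. Choose $C_1$ large and then $r_0$ small, so that $m=1-\epsilon\langle y\rangle$ on this support. The two interior terms of (10) are then together at least $H\,(J(\hat F)-C\epsilon)$.

For the boundary term, put $s=\min\{\lambda/a,\kappa\}$. Where $v>0$ we have $|g|\ge\lambda\ge sa$. Also $\sqrt H\le a\le CM/r$. Therefore
$$
\int_{\partial\Omega}|g|\,\eta vG\ge sa\int_{\partial\Omega}vG-sa\int_{\partial\Omega}(1-\eta)vG\ge sH\,\mathcal T(\hat F)-CM^2r^{3q-2}.
$$
For small $r_0$, the errors of order $M^2r^{3q-2}$ total at most $M^2r^{2q}$. Since $raa'=\frac r2H'+qM^2r^{2q}$, we conclude that
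$$
raa'\ge H\big(J(\hat F)+s\mathcal T(\hat F)-1-C\epsilon\big)+(q-1)M^2r^{2q}.
$$
Dividing by $a^2=H+M^2r^{2q}$ gives
$$
r(\log a)'\ge\min\big\{J(\hat F)+s\mathcal T(\hat F)-1,\ q-1\big\}-C\epsilon. \tag{11}
$$

*Conclusion.* If $a\le\lambda/\kappa$, then $s=\kappa$, and Proposition 5(a) gives (8).

For (9), add the inequalities (11) for the two signs. If one of the two minima equals $q-1=n+3$, their sum is at least $2$, because $J\ge-n/2$. Otherwise $H>0$ for both signs and $\hat F_+\hat F_-=0$. Then apply Proposition 5(b), taking as $F_1$ the phase with the larger ratio $\lambda_\pm/a_\pm$. ∎

**Proof of Theorem 1.** *Nondegeneracy.* Since $u(z_+)>0$ and $u$ is continuous, $a_+(z_+,r)\to\infty$ as $r\to0$. Suppose $a_+(z_+,r)<c_1\lambda_+$. Integrate (8) up to $r$, starting from the largest smaller radius at which $a_+=c_1\lambda_+$. The same argument applies at $z_-$. We obtain
$$
a_+(z_+,r)\ge c\lambda_+,\qquad a_-(z_-,r)\ge c\lambda_-\qquad(0<r\le r_0). \tag{12}
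$$

*Change of centre.* Let $d=d_p(z_+,z_-)$. We may assume $\sqrt d<r_0/2$. For $\sqrt d\le r\le r_0/2$, define $\tilde r$ by $t_{z_-}-\tilde r^2/2=t_{z_+}-r^2/2$. Then $|\tilde r^2-r^2|\le2r^4$.

On this common time slice, let $y_\pm$ be the variables attached to the two centres. On the support of $\eta_{z_-}$, (H2) and (7) give
$$
\big||y_+|^2-|y_-|^2\big|\le C(\omega(r)+r)R(r)^2\le C .
$$
Thus $G_{z_-}\le CG_{z_+}$ there. The region where $\eta_{z_+}<1$ contributes at most $CM_-^2r^{3q-2}$ to $a_-(z_-,\tilde r)^2$. Hence $a_-(z_-,\tilde r)\le Ca_-(z_+,r)$, and (12) gives $a_-(z_+,r)\ge c\lambda_-$.

*Counting scales.* Put $a(r)=\sqrt{a_+(z_+,r)\,a_-(z_+,r)}$ and $\lambda=\sqrt{\lambda_+\lambda_-}$. On $[\sqrt d,r_0/2]$ we have $a\ge c\lambda$ and $\max_\pm\lambda_\pm/a_\pm\ge\lambda/a$. So (9) becomes
$$
ra'\ge c\lambda-C\varrho\,a .
$$
Since $\int\varrho\,dr/r\le C$, integration with an integrating factor gives
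$$
c\lambda\log\frac{r_0}{2\sqrt d}\le C\,a(r_0/2)\le C\sqrt{M_+M_-}.
$$
This is the claimed bound on $d$. ∎

**Proof of Corollary 2.** Let $z$ be the later of the two points, and let $r=c_2\sqrt t$ with $c_2(\Omega,T)$ small. We may assume $z_\pm\in Q_{r/2}(z)$. By (1), the oscillation of $u$ in $Q_r(z)$ is at most $C(\operatorname{Lip}u_0+\Lambda)r$. Since $u$ changes sign there, $|u|$ obeys the same bound. Translate $z$ to the origin and apply Theorem 1 to $u(rx,r^2t)/r$. ∎

## 4. Proof of Theorem 3

The idea is that a bounded flux cannot hold the temperature at zero near a non-Dini reentrant point. We let such points accumulate at the origin from both sides.

Let $\Psi(s)=\int_0^{|s|}\omega$. This function is convex and $C^{1,\omega}$. Since $\Psi(s)\ge|s|\omega(|s|)/2$,
$$
\int_0^1\Psi(s)s^{-2}\,ds=\infty. \tag{13}
$$
Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
$$
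\phi(s)=-\sum_{j\ge1}c_j\,\chi\big(2^{j+2}(|s|-2^{-j})\big)\,\Psi(|s|-2^{-j}).
$$
The summands have disjoint supports. Choose $c_j>0$ so small that the series converges in $C^{1,\omega}$.

Let $\Omega$ be a bounded $C^{1,\omega}$ domain, symmetric under $x_1\mapsto-x_1$, that coincides with $\{x_n>\phi(x_1)\}$ near $0$. For large $j$, the point $P_j=2^{-j}e_1$ lies on $\partial\Omega$.

By uniqueness, $u$ is odd in $x_1$. Testing with $u^-\mathbf 1_{\{x_1>0\}}$ shows that $u\ge0$ for $x_1>0$. By the strong maximum principle, $u>0$ in $\Omega\cap\{x_1>0\}$.

**Claim.** *For large $j$ and $0<t_0<T$, $u$ does not vanish identically on any neighbourhood of $(P_j,t_0)$ in $S$.*

Given the claim, $(0,t)$ lies in the closure of $S\cap\{u>0\}$ for every $t\in(0,T]$. By oddness it also lies in the closure of $S\cap\{u<0\}$, and $u(0,t)=0$. This proves the theorem.

Suppose the claim fails, and translate $P_j$ to the origin. Locally, $\Omega=\{x_n>-c_j\Psi(x_1)\}$. This set has convex complement, so it satisfies a uniform interior ball condition. Hopf's barrier gives $u\ge c\operatorname{dist}(x,\partial\Omega)$ near $(0,t_0)$. In particular, $u(x',0,t)\ge c'\Psi(x_1)$ there.

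Let $h(x_1,x_n)$ be the Poisson integral of $\Psi\mathbf 1_{[-1,1]}$ in the upper half-plane. Near $(0,t_0)$, the function $u-c'h$ is bounded and caloric in $\{x_n>0\}$, and nonnegative on $\{x_n=0\}$. Hence $u-c'h\ge-Cx_n$ in a smaller neighbourhood. The Poisson formula gives
$$h\ge cx_n\int_{|x|}^1\Psi(s)s^{-2}\,ds.$$
By (13), for small $x$ with $x_n>0$ and for $t$ near $t_0$,
$$
u(x,t)\ge x_n\,\Theta(|x|),\qquad\text{where }\Theta(r)\to\infty\text{ as }r\to0. \tag{14}
$$

Let $\vartheta(t)\ge0$ be smooth, of integral one, and supported close to $t_0$. Put $W(x)=\int\vartheta(t)u(x,t)\,dt$, extended by zero outside $\Omega$. By assumption, $W$ vanishes on $\partial\Omega$ near $0$. So near $0$ it is continuous, nonnegative and in $H^1$, with $W(0)=0$.

By the weak formulation, $\Delta W$ is the sum of a bounded function and a measure on $\partial\Omega$ with density bounded by $\Lambda$. Thus $|\Delta W|(B_r)\le Cr^{n-1}$.

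The mean of $W$ over $\partial B_r$ has derivative $\Delta W(B_r)/|\partial B_r|\le C$, so this mean is at most $Cr$. By (14), it is at least $cr\Theta(r)$. This contradiction proves the claim. ∎

## 5. Proof of Theorem 4

Constants now depend on $\Omega,u_0,T,\tau$. Move $z$ to the origin, and write $\Omega$ locally as $\{x_n>\phi(x')\}$ with $\nabla\phi(0)=0$. Flatten by $x_n\mapsto x_n-\phi(x')$. This changes $d(z)$ by at most a bounded factor.

We work in a cylinder $Q_\rho$ of fixed size. Write $Q_r^+=Q_r\cap\{x_n>0\}$, $Q_r'=Q_r\cap\{x_n=0\}$ and $\|\zeta\|=d_p(\zeta,0)$.

Let $\mathcal G$ be the heat kernel, extended by zero to negative times. Let $P=\nabla_{x'}U(0)$, so that $|P|=|\nabla U(z)|\ge\tau$. For $\zeta=(\xi',0,s)$ with $s<0$, and for $0<r\le\rho$, define
$$
k(\zeta)=2(\nabla_{x'}\mathcal G)(-\zeta)=\frac{\xi'}{|s|}\,\mathcal G(-\zeta),\qquad p(r)=P-\int_{Q'_\rho\setminus Q'_r}k\,g\,d\zeta .
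$$

**Step 1: $p(r)$ is the slope of $u$ at scale $r$.** We claim that
$$
|u(x,t)-p(r)\cdot x'|\le C_0\,r\,(\Lambda+r^\alpha)\qquad\text{in }\overline{Q_r^+},\quad0<r\le\rho. \tag{15}
$$

Let $v=u-U$. Its Hölder bound and interior estimates give $|\nabla v|\le C\Lambda x_n^{\alpha-1}$. In the flattened variables,
$$\partial_tv=\operatorname{div}(A\nabla v)\ \text{ in }Q_\rho^+,\qquad A\nabla v\cdot e_n=jg\ \text{ on }Q'_\rho.$$
Here $j=\sqrt{1+|\nabla\phi|^2}$ and $\|A-I\|+|j-1|\le C|x|$.

Put $X=(A-I)\nabla v-(j-1)g\,e_n$, with $j$ and $g$ independent of $x_n$. Reflect $v$ and the tangential components of $X$ evenly across $\{x_n=0\}$, and reflect $X_n$ oddly. Then in $Q_\rho$,
$$
(\partial_t-\Delta)v=-2g\,\delta_{\{x_n=0\}}+\operatorname{div}X,\qquad|X|\le C\Lambda|x|\,|x_n|^{\alpha-1}.
$$
Therefore $v=v_1+v_2+v_3$, where $v_3$ is caloric in $Q_\rho$ and
$$
v_1(Z)=-2\int_{Q'_\rho}\mathcal G(Z-\zeta)\,g(\zeta)\,d\zeta,\qquad v_2(Z)=\int_{Q_\rho}\nabla\mathcal G(Z-\zeta)\cdot X(\zeta)\,d\zeta .
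$$

We estimate these potentials on dyadic parabolic annuli, using
$$|\partial_t^l\nabla^i\mathcal G(\zeta)|\le C\|\zeta\|^{-n-i-2l}.$$
A parabolic ball of radius $s$ meets $\{x_n=0\}$ in a set of surface measure at most $Cs^{n+1}$. Its mass for the weight $|x_n|^{\alpha-1}$ is at most $Cs^{n+1+\alpha}$. In particular, $|v_1|+|v_2|+|v_3|\le C\Lambda$.

Let $Z=(x,t)\in Q_r$ with $r\le\rho/4$. The region $\|\zeta\|\le2r$ contributes $O(\Lambda r)$ to $v_1$ and $v_2$, both at $Z$ and at $0$. For $\|\zeta\|>2r$, we have
$$
|\mathcal G(Z-\zeta)-\mathcal G(-\zeta)-x\cdot\nabla\mathcal G(-\zeta)|\le Cr^2\|\zeta\|^{-n-2},
$$
$$
|\nabla\mathcal G(Z-\zeta)-\nabla\mathcal G(-\zeta)|\le Cr\|\zeta\|^{-n-2}.
$$
Use the first bound for $v_1$ and the second for $v_2$. Each gives a total error $O(\Lambda r)$. Interior estimates give $|v_3(Z)-v_3(0)|\le C\Lambda r$. Also, $\partial_n\mathcal G=0$ on $\{x_n=0\}$ and $|p(2r)-p(r)|\le C\Lambda$. Hence
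$$
|v(Z)-v(0)-(p(r)-P)\cdot x'|\le C\Lambda r .
$$
This bound is immediate for $\rho/4\le r\le\rho$.

Finally, Schauder estimates for the Neumann problem [Li] give $|U(Z)-U(0)-P\cdot x'|\le Cr^{1+\alpha}$. Since $U(0)+v(0)=u(0)=0$, (15) follows.

**Step 2: a differential inequality for the slope.** Use parabolic polar coordinates $\zeta=(r\xi',0,r^2s)$, with $\theta=(\xi',0,s)$ in
$$\Sigma=\{\|\theta\|=1,\ s<0\}.$$
Then $d\zeta=r^n\,dr\,d\theta$, where $d\theta$ is comparable to surface measure on $\Sigma$. Since $k$ is homogeneous of degree $-(n+1)$, for a.e. $r$,
$$
rp'(r)=\int_\Sigma k(\theta)\,g(r\xi',r^2s)\,d\theta .
$$
For any unit vector $e\in\mathbb R^{n-1}$, homogeneity also gives
$$
\log2\int_\Sigma(k\cdot e)^\pm\,d\theta=\int_1^4\!\!\int_{\mathbb R^{n-1}}\frac{\xi_1^+}{s}\,\mathcal G(\xi',0,s)\,d\xi'\,ds=\int_1^4\frac{ds}{2\pi s}=\frac{\log2}\pi .
$$
Moreover, $|k\cdot e|\le C|\xi'\cdot e|$ on $\Sigma$. So for all $\delta>0$,
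$$\int_{\Sigma\cap\{|\xi'\cdot e|\le\delta\}}|k\cdot e|\,d\theta\le C\delta^2.$$

Where $p(r)\ne0$, take $e=p/|p|$ and $\delta=C_0(\Lambda+r^\alpha)/|p|$. By (15), $g(r\xi',r^2s)$ equals $\lambda_+$ where $\xi'\cdot e>\delta$, and equals $-\lambda_-$ where $\xi'\cdot e<-\delta$. Elsewhere it lies between these two values. Therefore
$$
\frac\Lambda\pi-C\Lambda\,\frac{(\Lambda+r^\alpha)^2}{|p|^2}\ \le\ r\,|p|'\ \le\ \frac\Lambda\pi. \tag{16}
$$

**Step 3: integration.** Let $N=4C_0+1$, and put
$$
\bar p(r)=|P|-\frac\Lambda\pi\log\frac\rho r,\qquad r_*=\rho\,e^{\pi N}e^{-\pi|P|/\Lambda}.
$$
Thus $\bar p(r_*)=N\Lambda$. For $\Lambda_0$ small, we have $N\Lambda\le\tau/2$, and hence $r_*<\rho$. We also have $r^\alpha\le\Lambda$ whenever $\bar p(r)\le\tau/2$, because then $r\le\rho e^{-\pi\tau/(2\Lambda)}$. In particular, $r_*^\alpha\le\Lambda$.

The upper bound in (16) gives $|p|\ge\bar p>0$ on $[r_*,\rho]$. Splitting according to whether $\bar p\le\tau/2$, we find
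$$
\int_{r_*}^\rho\frac{(\Lambda+r^\alpha)^2}{|p|^2}\,\frac{dr}r\le4\int_{r_*}^\rho\frac{\Lambda^2}{\bar p^2}\,\frac{dr}r+\frac8{\tau^2}\int_0^\rho r^{2\alpha}\,\frac{dr}r\le\frac{4\pi}N+C .
$$
Integrating the lower bound in (16), we conclude that
$$
N\Lambda\le|p(r_*)|\le C\Lambda .
$$

At scale $r_*$, the error in (15) is at most $2C_0\Lambda r_*$, which is less than $N\Lambda r_*/2$. So $u$ has opposite signs at the two boundary points $x'=\pm\frac12r_*\,p(r_*)/|p(r_*)|$, $t=0$. This gives $d(z)\le Cr_*$.

On the other hand, (15) gives $|u|\le C\Lambda r_*$ in $Q_{r_*}^+$. Apply Theorem 1 to $u(r_*x,r_*^2t)/r_*$, for which $M_\pm\le C\Lambda$ and $\lambda_\pm\ge\tau\Lambda$. This gives $d(z)\ge cr_*$. ∎
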